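\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\p}{\partial}

\title{An elementary proof of Hitchin's theorem\\
on bihermitian Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hitchin showed that an anticanonical section of a Del Pezzo surface, together
with a positively curved metric on the anticanonical bundle, determines a
one-parameter family of bihermitian structures. We prove this in about a page,
using only Cartan's formula and Christoffel's formula. The main observation is
that the Christoffel symbols which must vanish are themselves components of
$d\rho$, where $\rho$ is a time integral of the curvature form. The proof needs
no four-dimensional conformal geometry, no generalized complex geometry and no
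theory of Hermitian connections.
\end{abstract}

\section{The theorem}

Let $g$ be a Riemannian metric with Levi-Civita connection $\nabla^g$, and let
$H$ be a $3$-form. The metric connections with skew torsion $\pm H$ are given by
\[
g(\nabla^\pm_uv,w)=g(\nabla^g_uv,w)\pm\tfrac12H(u,v,w).
\]
As in \cite{GHR,Hit}, a \emph{bihermitian structure} $(g,I,J,H)$ consists of two
integrable complex structures $I,J$, a metric $g$ that is Hermitian for both, and
a closed $3$-form $H$, such that
\[
\nabla^+I=0=\nabla^-J .
\]

Let $(M,I)$ be a Del Pezzo surface, that is, a compact connected complex surface
whose anticanonical bundle $K^*=\Lambda^2T^{1,0}$ is ample. Fix any Hermitian
metric on $K^*$ whose curvature form $F$ is positive, and any holomorphic section
$\sigma\not\equiv0$ of $K^*$. (Such a metric exists by ampleness, and
$h^0(K^*)=K^2+1$ by Riemann--Roch and Kodaira vanishing.) Let
$g_0=F(\cdot,I\cdot)$ be the K\"ahler metric of $F$.

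The zero curve $C$ of $\sigma$ is nonempty because $K^*$ is nontrivial. It may be
singular or non-reduced. On the dense open set $U=M\setminus C$ put
\[
\Omega=\sigma^{-1}=\omega+i\omega',\qquad f=\log\|\sigma\|^2,
\qquad\text{so that}\qquad F=-i\p\bar\p f .
\]

\begin{theorem}[Hitchin \cite{Hit}]
The Hamiltonian vector field $X$ on $U$ defined by
$\iota_X\omega=-\frac12df$ extends smoothly to $M$. Let $\varphi_t$ be its flow.
Define a complex structure $J_t$, a $2$-form $\rho_t$, a symmetric tensor $g_t$
and a $2$-form $b_t$ on $M$ by
\[
J_t=\varphi_t^*I,\qquad
\rho_t=\int_0^t\varphi_s^*F\,ds,\qquad
g_t(u,v)+b_t(u,v)=\rho_t(v,Iu).
\]
Then $(g_t,I,J_t,db_t)$ is a bihermitian structure on $M$ for all sufficiently
small $t>0$. It has the following properties.
\begin{enumerate}
\item[(a)] $J_t\to I$ and $g_t/t\to g_0$ smoothly as $t\to0$.
\item[(b)] $\rho_t$ is a symplectic form in the class $2\pi t\,c_1(M)$. On $U$ it
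equals $\varphi_t^*\omega'-\omega'$, and the Hermitian form $g_t(I\cdot,\cdot)$
equals $(\varphi_t^*\omega')^{1,1}$.
\item[(c)] $\varphi_t$ preserves the Poisson structure $\Re\sigma$, and
$[I,J_t]\,g_t^{-1}=8\Re\sigma$.
\item[(d)] $J_t=I$ exactly at the points of $C$, and $J_t=-I$ nowhere. The torsion
$db_t$ is not identically zero.
\item[(e)] $\varphi_t$ preserves $C$. If the divisor of $\sigma$ is a smooth
elliptic curve, then $\varphi_t$ acts on it as translation by $ct$, for a constant
$c\ne0$.
\end{enumerate}
\end{theorem}

The factor $-\frac12$ only fixes the scale and direction of time. In (c), tensors
are viewed as maps between $TM$ and $T^*M$ by contraction in the first slot.

\section{Earlier proofs, and what is new}

The construction is Hitchin's, and builds on an idea of Joyce recorded in
\cite{AGG}. The work lies in showing that it gives a bihermitian structure. I know
of three earlier routes.

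\begin{enumerate}
\item \emph{Four-dimensional geometry.} Hitchin \cite{Hit} obtains the metric from
Theorem~2 of Apostolov, Gauduchon and Grantcharov \cite{AGG}, and identifies it by
a computation with quaternions. For the torsion condition he quotes their global
result on compact surfaces with even first Betti number. It gives
$d^c_I\omega_I=-d^c_J\omega_J$ for the two Hermitian forms. He then quotes the
equivalence of this equation with $\nabla^+I=0=\nabla^-J$.

\item \emph{Generalized geometry.} Gualtieri \cite[\S7]{G2} extended the theorem
to compact holomorphic Poisson manifolds with a positive Poisson line bundle, and
later simplified the argument using Dirac structures \cite[\S4]{G3}. With $Q$ the
real Poisson tensor, he integrates equations for $\mathcal L_XQ$ and
$\mathcal L_XI$ to solve the nonlinear equation $\rho I+I^*\rho+\rho Q\rho=0$. He
then builds two commuting generalized complex structures. These give a bihermitian
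structure by the equivalence proved in \cite{G1}. Goto \cite{Goto} proves more
general existence results by deformation theory.

\item \emph{Taming forms.} The shortest route I can assemble from the literature
has three stages. First one relates $\rho_t$, $I$ and $J_t$ by Poisson tensor
calculus (\cite[\S7]{G2}; see also \cite[\S3]{BQT}). Next one decomposes $\rho_t$
and $b_t$ into types to compute $d^c_I\omega_I$ and $d^c_J\omega_J$
(\cite[Proposition~2.1]{EFG}; see also \cite{OP,AS}). Finally one applies the
theorem that a Hermitian manifold has a Hermitian connection with skew torsion
$-d^c\omega$ \cite{Bis}. The framework of taming forms is the one in current use;
see \cite[\S2]{APS}.
\end{enumerate}

What is new here is the proof. The statement of the Lemma below is also known: it
is the criterion for generalized K\"ahler structures of symplectic type
\cite{G2,OP,EFG}. We replace the three stages of the last route by two identities,
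each checked from the definitions.

\begin{itemize}
\item Identity \eqref{key} says that the Christoffel symbols obstructing
$\nabla^+I=0$ are components of $-i\,d\rho$. It replaces both the $d^c$
computation and the theorem on Hermitian connections. The same identity handles
$J$, since exchanging $I$ and $J$ only transposes $g+b$.
\item Identity \eqref{types} relates $\rho_t$, $I$ and $J_t$ by inserting two
$(0,1)$-vectors into a difference of $(2,0)$-forms. It replaces the computation of
$\mathcal L_XI$ and the nonlinear equation.
\end{itemize}

Treating $g+b$ as a single tensor is standard in the theory of sigma models, and
\cite{HLRUZ} describes the local geometry by closed taming forms. I have not seen
\eqref{key} used to prove the Lemma or the Theorem. None of the cited results is
used below.

\section{Proof of existence}

\begin{lemma}
Let $I,J$ be complex structures on a manifold, and let $\rho$ be a closed real
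$2$-form such that
\[
\text{\rm(i)}\quad \rho(u,Iv)=\rho(v,Ju)\ \text{ for all }u,v,
\qquad\quad
\text{\rm(ii)}\quad \rho(u,Iu)>0\ \text{ for all }u\ne0 .
\]
Let $g$ and $b$ be the symmetric and skew parts of $E(u,v)=\rho(v,Iu)$. Then
$(g,I,J,db)$ is a bihermitian structure.
\end{lemma}

\begin{proof}
The quadratic form $g(u,u)=\rho(u,Iu)$ is positive and is unchanged by
$u\mapsto Iu$. So $g$ is an $I$-Hermitian metric.

Take $I$-holomorphic coordinates $z_k$. Let $\p_p,\p_q,\p_r$ range over the fields
$\p/\p z_k$ and $\p/\p\bar z_k$, and extend all tensors complex linearly. Adding
Christoffel's formula for $\nabla^g$ to the coordinate formula for $H=db$ gives
\begin{align*}
2g(\nabla^+_{\p_p}\p_q,\p_r)
&=(\p_pg_{qr}+\p_qg_{rp}-\p_rg_{qp})+(\p_pb_{qr}+\p_qb_{rp}-\p_rb_{qp})\\
&=\p_pE_{qr}+\p_qE_{rp}-\p_rE_{qp}.
\end{align*}
In each term the first index of $E$ is $q$ or $r$. Moreover
$E(u,\cdot)=-i\rho(u,\cdot)$ whenever $Iu=iu$. So for $\p_q,\p_r$ of type $(1,0)$
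and any $\p_p$,
\begin{equation}\label{key}
2g(\nabla^+_{\p_p}\p_q,\p_r)
=-i(\p_p\rho_{qr}+\p_q\rho_{rp}-\p_r\rho_{qp})
=-i\,(d\rho)_{pqr}=0 .
\end{equation}
Since $g$ is Hermitian, $T^{1,0}$ is its own orthogonal space for the complex
bilinear form $g$. Thus \eqref{key} says that $\nabla^+$ preserves $T^{1,0}$. By
conjugation it preserves $T^{0,1}$, so $\nabla^+I=0$.

By (i), $\rho(v,Ju)=E(v,u)=g(u,v)-b(u,v)$. The same argument therefore applies
with $(J,-b)$ in place of $(I,b)$. It shows that $g$ is $J$-Hermitian and that
$\nabla^-J=0$.
\end{proof}

\begin{proof}[Proof of existence in the Theorem]
\emph{Step 1: the flow.} In local holomorphic coordinates write
$\sigma=a\,\p_{z_1}\wedge\p_{z_2}$ and $\|\sigma\|^2=|a|^2e^{-\psi}$, with $a$
holomorphic and $\psi$ smooth. Then $\Omega=dz_1\wedge dz_2/a$. A $(1,0)$-form is
determined by its real part, so the equation defining $X$ is equivalent to
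$\iota_X\Omega=-\p f$, that is, to
\begin{equation}\label{X}
\iota_X(dz_1\wedge dz_2)=a\,\p\psi-da .
\end{equation}
The right side is smooth across $C$, and contraction with $dz_1\wedge dz_2$ is an
isomorphism from real vectors to $(1,0)$-forms. So $X$ extends smoothly to $M$,
and its flow is complete because $M$ is compact. On $U$ we have
$Xf=-2\omega(X,X)=0$, so $X\|\sigma\|^2=0$ on $M$ by continuity. Hence
$\varphi_t$ preserves $U$ and $C$.

\smallskip
\emph{Step 2: condition (i).} The form $\Omega$ is holomorphic of top degree,
hence closed. Cartan's formula gives
$\mathcal L_X\Omega=-d\p f=\p\bar\p f=iF$. Integrating along the flow,
\begin{equation}\label{diff}
\varphi_t^*\Omega-\Omega=i\rho_t\qquad\text{on }U .
\end{equation}
Now $\varphi_t^*\Omega$ has type $(2,0)$ for $J_t$, and $\Omega$ has type $(2,0)$
for $I$. So for real vectors $u,v$, the vector $u+iJ_tu$ annihilates the first
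form and $v+iIv$ annihilates the second. Therefore
\begin{equation}\label{types}
\rho_t(u+iJ_tu,\;v+iIv)=0 .
\end{equation}
Since $\rho_t$ is real, the imaginary part of \eqref{types} reads
$\rho_t(u,Iv)+\rho_t(J_tu,v)=0$. This is (i) on $U$, and hence on $M$ by
continuity.

\smallskip
\emph{Step 3: condition (ii).} As $t\to0$,
\begin{equation}\label{lim}
\rho_t/t=\int_0^1\varphi_{ts}^*F\,ds\longrightarrow F
\end{equation}
smoothly on $M$. We have $F(u,Iu)=1$ on the unit sphere bundle of $g_0$, which is
compact. So (ii) holds for all small $t>0$.

\smallskip
The form $\rho_t$ is closed because $F$ is, and $J_t$ has holomorphic coordinates
pulled back from those of $I$. By the Lemma, $(g_t,I,J_t,db_t)$ is a bihermitian
structure.
\end{proof}

\section{Proof of properties (a)--(e)}

We drop the subscript $t$ from $J$, $\rho$, $g$ and $b$.

\medskip\noindent
(a) This follows from $\varphi_0=\mathrm{id}$ and \eqref{lim}.

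\medskip\noindent
(b) By (ii), $\rho$ is nondegenerate. Each $\varphi_s$ is isotopic to the
identity, so $[\rho]=t[F]=2\pi t\,c_1(M)$. The imaginary part of \eqref{diff} is
$\rho=\varphi_t^*\omega'-\omega'$. By the definition of $g$,
\[
g(Iu,v)=\tfrac12\bigl(\rho(u,v)+\rho(Iu,Iv)\bigr)=\rho^{1,1}(u,v).
\]
On $U$ this equals $(\varphi_t^*\omega')^{1,1}(u,v)$, since $(\omega')^{1,1}=0$.

\medskip\noindent
(c) The real part of \eqref{diff} is $\varphi_t^*\omega=\omega$. The local
expressions in Step~1 give $(\sigma+\bar\sigma)(\Omega+\bar\Omega)=-\mathrm{id}$,
that is, $\omega^{-1}=-4\Re\sigma$. So $\varphi_t$ preserves $\Re\sigma$ on $U$,
and hence on $M$.

Since $\Omega$ has type $(2,0)$, we have
$\omega'=-\omega(I\cdot,\cdot)=-\omega(\cdot,I\cdot)$. Pulling back gives
$\varphi_t^*\omega'=-\omega(J\cdot,\cdot)=-\omega(\cdot,J\cdot)$. Subtracting,
\begin{equation}\label{IJ}
\rho(u,v)=\omega\bigl((I-J)u,v\bigr)\qquad\text{on }U .
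\end{equation}
Together with (i) this gives
\[
2g(u,v)=\rho\bigl(u,(I+J)v\bigr)=\omega\bigl((I+J)(I-J)u,v\bigr)
=-\omega\bigl([I,J]u,v\bigr).
\]
So $[I,J]g^{-1}=-2\omega^{-1}=8\Re\sigma$ on $U$, and the outer terms agree on $M$
by continuity.

\medskip\noindent
(d) By \eqref{IJ} and continuity, $J-I=4(\Re\sigma)\circ\rho$ on $M$. As $\rho$ is
invertible, $J=I$ exactly where $\sigma$ vanishes. If $J=-I$ at some point, then
(i) gives $\rho(u,Iu)=0$ there, contrary to (ii). If $db\equiv0$, then $J-I$ is
parallel for $\nabla^g$. This is impossible, because $J-I$ vanishes on $C$ but not
on $U$.

\medskip\noindent
(e) Step~1 showed that $\varphi_t$ preserves $C$. Setting $a=0$ in \eqref{X} gives
\[
X^{1,0}=\frac{\p a}{\p z_1}\,\p_{z_2}-\frac{\p a}{\p z_2}\,\p_{z_1}
\qquad\text{along }C .
\]
Suppose the divisor of $\sigma$ is a smooth elliptic curve $\mathbb C/\Lambda$,
with coordinate $\zeta$. Then $da\neq0$ along $C$, so $X^{1,0}$ restricts to a
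nowhere vanishing holomorphic vector field tangent to $C$. Such a field is
$c\,\p/\p\zeta$ with $c\ne0$ constant. Hence $\varphi_t(\zeta)=\zeta+ct$. \qed

\end{document}
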